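# Phase Recovery Analysis: Sharp Delay Laws for Multiserver Queues with General Setup Times

Claude

*Autonomous unpublished manuscript*

**Abstract.** Servers are often switched off when idle and need a setup time to restart. For the M/M/k queue operated in this way, delay can be computed by an algorithm when setups are exponential, and is known up to a constant factor when they are deterministic. We treat all setup distributions that have finite variance and satisfy a mild condition at the origin. For offered loads $R\ge1$ and mean setups of at least two service times, the mean queue length is within a constant factor of $\rho/(1-\rho)+\tau\sqrt R$, where $\tau$ is an explicit low quantile of the setup time. We also give a formula that is asymptotically exact for large offered loads and long setups, uniformly in the number of servers. It is new even for deterministic setups, and for exponential setups with finitely many servers.

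## 1. Introduction

This paper determines the steady-state delay of the M/M/k/setup queue with general setup times, which is defined as follows:

- Jobs arrive in a Poisson process of rate $R$ and are served in order by $k\le\infty$ servers. Service times are exponential with mean 1, and $\rho\equiv R/k<1$.
- Each server is *busy*, *in setup*, or *off*. An arrival puts an off server, if there is one, into setup. Setup lengths are independent copies of $S$, with distribution function $F$, tail $\bar F=1-F$, and mean $\beta$.
- A server that completes a setup takes the first waiting job.
- A server that completes a job does the same, or switches off if no job waits. If setups then outnumber waiting jobs, the newest setup is cancelled.
- For some $K\ge1$,
$$\mathbb E[S^2]\le K\beta^2,\qquad F(s)\le K\frac st F(t)\quad(0<s\le t\le2\beta).\tag{1.1}$$
- $R\ge1$ and $\beta\ge2$.

Condition (1.1) is unchanged by rescaling $S$. Given finite variance, it holds if $F$ vanishes near 0, if $F(0)=0$ and $F$ is convex near 0, or if $F(t)\sim ct^\alpha$ at 0 with $\alpha\ge1$. It thus covers deterministic, uniform and lognormal setups, finite-variance Pareto setups, and all positive phase-type setups.

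Let $N$, $Z$ and $Q=N-Z$ be the numbers of jobs, busy servers and waiting jobs. Then $N\wedge k-Z$ servers are in setup. A subscript $\infty$ refers to the long-run time-average distribution. By Little's law, the mean wait is $\mathbb E[Q_\infty]/R$. We write
$$\sigma\equiv\sqrt R,\qquad a\equiv(k-R)/\sigma .$$

### 1.1. Exponential and deterministic setups

Welch [8] solved the single-server case. With several servers and exponential setups, $(Z,N)$ is a quasi-birth-death process whose phase, $Z$, cannot fall while jobs wait. Gandhi et al. [2] and Phung-Duc [7] solved this chain. The Clearing Analysis on Phases method of Doroudi, Fralix and Harchol-Balter [1] handles a broad class of such unidirectional chains. These solutions are recursions whose size grows with $k$, and they do not show how delay scales. Williams, Wang and Harchol-Balter [10] note that this scaling is unknown. For $k=\infty$ there is a product form [3].

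Deterministic setups were first analyzed in [9]. The strongest result we know of is in [10]: if $R,\beta\ge100$, then $\mathbb E[Q_\infty]$ has order $\beta\sqrt R+1/(1-\rho)$. That paper also proposes an approximation, supported by simulation. Its picture of the system is that $Z$ sinks about $\sqrt{\pi R/2}$ below $R$, a queue accumulates, and newly started servers drain it. We build on this picture.

### 1.2. Our approach: phase recovery analysis

Define the *effective setup time*
$$\tau\equiv\min\Big\{\beta,\ \inf\{t>0:F(t)\min(t,a)\ge1\}\Big\}.$$
A shortage of $\sigma$ servers launches about $\sigma\min(t,a)$ lasting setups by time $t$, and about $\sigma$ of them must finish to repair it. Theorem 2 states that, with constants depending only on $K$,
$$\mathbb E[Q_\infty]\asymp\frac{\rho}{1-\rho}+\tau\sqrt R.\tag{1.2}$$

To get the exact constant, we follow the queue created by a shortage of $\xi\sigma$ servers. In units of $\sigma$, it obeys
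$$q(0)=0,\qquad q'(t)=\xi-\int_0^{a+\xi}F(\theta_v(t))\,dv,\tag{1.3}$$
where $\theta_v(t)$ is the time that $q$ spends above $v$ during $[0,t]$. This equation has a unique solution $q_\xi$, which is concave (Appendix A). Let $T_\xi$ be its return time to zero, and let $V_\xi\equiv\int_0^{T_\xi}q_\xi$. Theorem 3 states that as $R,\beta\to\infty$, uniformly in $k$,
$$\mathbb E[Q_\infty]\sim\frac{\rho}{1-\rho}+\sqrt R\,\frac{\mathbb E[V_\xi]}{\mathbb E[T_\xi]},\qquad\text{where }\ \mathbb P(\xi>u)=e^{-u^2/2}.\tag{1.4}$$

The proofs rest on unidirectionality, which does not need exponential setups. While jobs wait, the phase only rises, so $N$ is a concave function plus a martingale.

Section 2 gives examples, and Section 3 states and proves the main results. They depend on a recovery estimate whose proof is deferred to Section 4. Section 5 discusses the limits of the method.

### 1.3. Other work on setup times

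Hong and Scully [4] allow general setups, and bound the suboptimality of Gittins scheduling rather than the delay itself. Mukherjee et al. [6] obtain fluid limits for a dispatching model with exponential setups. Le-Anh and Phung-Duc [5] observe in simulations of a batch-service model that more variable setups can improve performance. Formula (1.2) accounts for this effect in our model, since delay depends on the fastest setups.

## 2. Examples of setup distributions

The exact constants below come from Theorem 3 and the limiting form (3.8) of (1.3). We use $\mathbb E\xi=\sqrt{\pi/2}$, $\mathbb E\xi^2=2$ and $\mathbb E\xi^3=3\sqrt{\pi/2}$.

### 2.1. Deterministic setups

The limiting path rises with slope $\xi$ for time $\beta$, then falls with slope $a$. Hence
$$\mathbb E[Q_\infty]\sim\frac\rho{1-\rho}+\frac{\beta\sqrt R}{2}\cdot\frac{a\sqrt{\pi/2}+2}{a+\sqrt{\pi/2}}.$$
Approximation 1 of [10] is asymptotic to $\rho/(1-\rho)+\beta\sqrt{\pi R/8}$. It is therefore asymptotically exact when $a\to\infty$, which includes every fixed load. When $a\to0$ and $a\beta\to\infty$, the true value is larger by the factor $4/\pi$.

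### 2.2. Exponential and Erlang setups

For Erlang setups with $m$ stages, (1.2) reads
$$\mathbb E[Q_\infty]\asymp\frac\rho{1-\rho}+\sqrt R\left(\beta^{m/(m+1)}+\frac{\beta}{(1+a)^{1/m}}\right).$$
Take $m=1$. If $1\ll a\ll\sqrt\beta$, the limiting path is $\xi t-t^2/2$ and $\mathbb E[Q_\infty]\sim\beta\rho/(1-\rho)$. If $a\gg\sqrt\beta$, it is $\xi\sin t$ and $\mathbb E[Q_\infty]\sim\sqrt{2R\beta/\pi}$. The last value agrees with the product form for $k=\infty$, in which $\mathbb P(Q_\infty=j)\propto\prod_{i=1}^jR/(R+i/\beta)$.

### 2.3. Arbitrary shapes

If $a\to0$, only the *mean* setup time matters:
$$\mathbb E[Q_\infty]\sim\frac{\rho}{1-\rho}+\beta\sqrt{2R/\pi}.$$
If $a\to\infty$ and $S$ has essential infimum $s_{\min}>0$, only the *minimum* matters: $\mathbb E[Q_\infty]\sim s_{\min}\sqrt{\pi R/8}$.

## 3. Results

We first cut time into rounds. We then prove three lemmas and state the recovery estimate, Theorem 1. Our main results are Theorems 2 and 3.

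### 3.1. A key idea

Fix a sufficiently large constant $a_0\ge5$, as required in Section 4.2. Put
$$h\equiv\begin{cases}k&\text{if }a\le a_0\\ \lceil R+\sigma\rceil&\text{if }a>a_0,\end{cases}\qquad d\equiv h-R,\qquad Y\equiv Z\wedge h,\qquad W\equiv N-Y.$$
Positive constants $c,C$ depend only on $K$ and, when $h=k$, on $a_0$.

A *round* starts with $Q=0$ and $N\le h$, and ends at $T\equiv\inf\{t\ge1:W(t)=0\}$, when the next round starts. Since $Y$ can fall only when $W=0$, **$Y$ is nondecreasing on $[1,T]$.** Let $U\equiv T\wedge\inf\{t\ge1:Y(t)=h\}$.

The oldest setup is never cancelled during $[1,U)$, so $U<\infty$. After $U$, the drift of $N$ is at most $-d$, so $T<\infty$. The starting levels of successive rounds form a finite Markov chain, in which every level leads to 0. We give this chain its unique stationary law. Theorem 1 will show that $\mathbb E[T]<\infty$. A long-run average is then the expected integral over a round divided by $\mathbb E[T]$.

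Level crossing gives $R\,\mathbb P(N_\infty=j-1)=\mathbb E[Z_\infty;N_\infty=j]$, so $\mathbb E[Z_\infty]=R$. Summing over $j>i$, then over $i\ge h$, and using $Z\ge Y$, we get
$$d\,\mathbb E(N_\infty-h)^+\le R\,\mathbb P(N_\infty\ge h)+\mathbb E[(h-Y_\infty)(N_\infty-h)^+],\tag{3.1}$$
with equality if $h=k$.

### 3.2. Preliminaries

Let $n\equiv\min(\tau,a+1)\ge1$. From (1.1), the definition of $\tau$, and $F(2\beta)\ge1/2$,
$$\beta\le Kn\tau,\qquad F(s)\le\frac{2Ks}{n\tau}\ \ (s<\tau),\qquad F(s)\ge\frac{s}{4Kn\tau}\ \ (2\tau\le s\le2\beta).\tag{3.2}$$
The Paley–Zygmund inequality gives $\bar F(1)\ge1/(4K)$. Let $\Gamma(s,t]$ count the setups completed in $(s,t]$.

Generate departures from a unit Poisson measure, whose atom $(t,v)$ is a departure if $0<v\le Z(t-)$. The *$x$-walk* steps up at arrivals and down at atoms with $v\le R-x$. We make the following observations.

- **(P1)** The increments of $N$ dominate those of the $x$-walk while $Z\le R-x$, and are dominated by them while $Z\ge R-x$. For $x>0$, the walk ever falls by $j$ with probability at most $e^{-xj/R}$. Started at 0, it spends expected time at most $(j+R/x)/x$ below an integer $j\ge0$. Also, $N$ dominates the M/M/$\infty$ queue.

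- **(P2)** Let $M$ be the compensated count of arrivals minus atoms with $v\le Y(t-)$. Then $dN\le(R-Y)\,dt+dM$, with equality while $Z\le h$. The variance rate of $M$ lies in $[R,R+h]$. By Bernstein's inequality, $\mathbb P(\sup_{[0,t]}|M|>u\sigma\sqrt t)\le Ce^{-cu}$ for $t\ge1$.

- **(P3)** From any state with $N\le h$, with probability at least $c$ we have $Z\le R-\sigma$ within time $1/2$. Indeed, until then the departure rate is at least $\lfloor R-\sigma\rfloor+1$. The corresponding walk falls by $d+\sigma$ in that time with probability at least $c$, by the central limit theorem for large $R$ and directly for bounded $R$.

- **(P4)** A setup begun when $N$ jumps to $j$ has ended once $N<j$, because older setups are not cancelled before it.

- **(P5)** On any interval, at least $\min(N\wedge k)-\max Z$ setups are in progress throughout. Indeed, the number of busy servers plus surviving initial setups starts at $N\wedge k$, and equals $N\wedge k$ after each of its decreases.

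Our first lemma uses the busy-period transform behind the clearing analysis of [1].

**Lemma 1.** *Let $p_x(u)\equiv2(x/R+1/\sqrt{Ru})$ for $0\le x\le R$. The $x$-walk fails to fall by $j$ within time $u$ with probability at most $jp_x(u)$. A setup begun with $(R-Z)^+=x$, given that its length is at least $u$, reaches age $u$ with probability at most $p_x(u)$. For stopping times $\zeta\le\zeta'$ and $t\le2\beta$, the expected number of setups begun in $(\zeta,\zeta']$ and completed by age $t$ is at most*
$$CF(t)\,\mathbb E\int_\zeta^{\zeta'}1\{N<k\}\big((R-Z)^++\sigma/\sqrt t\big)\,ds.\tag{3.3}$$

*Proof.* Let $\phi=1-\psi$ be the Laplace transform, at $s=1/u$, of the time to fall by one. The equation $R\phi^2-(s+2R-x)\phi+R-x=0$ becomes $R\psi^2+(s-x)\psi=s$. Thus $\psi\le x/R+\sqrt{s/R}$. The first probability is at most $(1-\phi^j)/(1-e^{-1})\le2j\psi$.

Since $Z$ cannot fall during a setup, the second claim follows from (P1) and (P4). Finally, setups begin at rate $R\,1\{N<k\}$, and (1.1) gives $\int_0^tu^{-1/2}dF(u)\le(1+K)F(t)/\sqrt t$. ∎

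Let $y\equiv1+\max_{t\le1}|N(t)-h|/\sigma$. Since $Z(t)\ge\min_{[0,t]}N$ and $Y$ is nondecreasing after time 1,
$$W(1)\le2y\sigma,\qquad h-Y(t)\le y\sigma,\qquad(N(t)-h)^+\le y\sigma t+|M(t)|\qquad(t\le T).\tag{3.4}$$

**Lemma 2.** $\mathbb P(y>u)\le Ce^{-cu}$.

*Proof.* Let $f(j)=e^{(R-j)/\sigma}$. The drift of $f(N)$ is at most $(e^{1/\sigma}-1)(Z-R+\sigma)f(N)$. This is nonpositive when $Z\le R-\sigma$, and is always at most 2 because $Z\le N$.

Started from $i\le h$, the M/M/$\infty$ queue at time 1 is an independent sum of a binomial and a Poisson variable, with total mean $m=R-(R-i)/e\le h$. Hence
$$\mathbb E[f(N(1))\mid N(0)=i]\le\exp\big(R/\sigma-m(1-e^{-1/\sigma})\big)\le Cf(i)^{1/e}.$$
If $N(T)\le R-\sigma$, then $Z\le R-\sigma$ throughout $[1,T]$. Optional stopping and Jensen's inequality give
$$\mathbb Ef(N(T))\le e+C\big(\mathbb Ef(N(0))\big)^{1/e}.$$
By stationarity, $\mathbb Ef(N(0))\le C$. The maximal inequality for the supermartingale $f(N(t))+2(1-t)$ now gives an exponential tail for $(R-\min_{[0,1]}N)/\sigma$. Upward deviations follow from (P2), since $N(t)-h\le(R-\min_{[0,1]}N)^++M(t)$ for $t\le1$. ∎

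**Lemma 3.** *There is a constant $\varepsilon>0$ such that, with probability at least $c$, there is a time $\zeta\le1/2$ for which $T\ge\zeta+\varepsilon\tau$, $Z\le R-\sigma/2$ on $[\zeta,\zeta+\varepsilon\tau]$, and $N(\zeta+t)\ge R+\sigma(t-4)/4$ for $4\le t\le\varepsilon\tau$.*

*Proof.* Let $\zeta$ be the first time that $Z\le R-\sigma$. By (P3), $\zeta\le1/2$ with probability at least $c$. We have $Q(\zeta)=0$. Put $x=R-Z(\zeta)\ge\sigma$, and let $X$ be the $(x/2)$-walk started at time $\zeta$.

With probability at least an absolute constant $c_0$, we have $X(t)>xt/4$ for all $t\ge1/2$. It suffices that $X(1/2)$ exceed its mean by a large multiple of $\sigma$, and that $X(t)-xt/4$ never lose this margin.

Let $\zeta'$ be the first time at which $\Gamma(\zeta,\cdot\,]\ge x/8$ or $Z<R-mx$. Until then $N-N(\zeta)$ dominates $X$. So the second alternative comes first with probability at most $e^{-(m-1)/2}$, and the expected time with $N<k$ is at most $2a+6$. For $t=\varepsilon\tau$, (3.2) and (3.3) give
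$$\mathbb E\,\Gamma(\zeta,(\zeta+t)\wedge\zeta']\le CF(t)\min(t,a+1)(mx+\sigma/\sqrt t)\le Cm\varepsilon x.$$
Choose $m$ large and then $\varepsilon$ small, so that $\zeta'\le\zeta+\varepsilon\tau$ with probability at most $c_0/2$. On the remaining event, $Q(\zeta+t)>xt/4-x/8\ge0$ for $1/2\le t\le\varepsilon\tau$. The three conclusions follow. ∎

Define
$$B(t)\equiv\mathbb E\int_{t\wedge T}^T(h-Y)\,ds,\qquad J(t)\equiv\mathbb E\int_{t\wedge T}^T(h-Y)(N-h)^+\,ds.$$

**Theorem 1.** *We have $B(0)\le C\sigma\tau$ and $J(0)\le CR\tau^2$. If $h=k$, the expected time in a round with $N<k$ is at most $C$. If $\beta\to\infty$ with the law of $S/\beta$ fixed, then*
$$\lim_{L\to\infty}\limsup\left(\frac{B(L\tau)}{\sigma\tau}+\frac{J(L\tau)}{R\tau^2}\right)=0.\tag{3.5}$$

*Proof.* See Section 4. ∎

The drift of $N$ is at most $-d+(h-Y)$, so $d\,\mathbb E[T]\le h+B(0)<\infty$. Then $\mathbb E[Z_\infty]=R$ gives $d\,\mathbb E[T]\le B(0)$, with equality if $h=k$. Lemma 3 gives $\mathbb E[T]\ge c\tau$ and $B(0)\ge c\sigma\tau$. Since $d\ge\sigma$ when $h<k$, in both cases
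$$d\,\mathbb E[T]\asymp\sigma\tau.\tag{3.6}$$
Consequently $\mathbb E|Z_\infty-h|\le2\,\mathbb E(h-Y_\infty)\le Cd$, and
$$\mathbb E\big|Q_\infty-(N_\infty-h)^+\big|\le C\sigma.\tag{3.7}$$

### 3.3. The case of arbitrary parameters

**Theorem 2.** *There are constants $c,C>0$, depending only on $K$, such that for all $1\le R<k\le\infty$ and all $F$ satisfying (1.1) with $\beta\ge2$,*
$$c\left(\frac\rho{1-\rho}+\tau\sqrt R\right)\le\mathbb E[Q_\infty]\le C\left(\frac\rho{1-\rho}+\tau\sqrt R\right).$$

*Proof.* Note that $\rho/(1-\rho)=\sigma/a$.

**Upper bound.** By (3.1), (3.6), (3.7) and Theorem 1,
$$\mathbb E[Q_\infty]\le\frac Rd+\frac{J(0)}{d\,\mathbb E[T]}+C\sigma\le\frac Rd+C\sigma\tau.$$
Here $R/d=\sigma/a$ if $h=k$, and $R/d\le\sigma$ otherwise.

**Lower bound when $h=k$.** Equality holds in (3.1), and $Q\ge(N-k)^+$. As $N_\infty$ dominates a Poisson variable of mean $R$, we have $\mathbb P(N_\infty\ge k)\ge c$. Thus $\mathbb E[Q_\infty]\ge c\sigma/a$, which suffices for bounded $\tau$. For large $\tau$, Lemma 3 gives $J(0)\ge cR\tau^2$, which supplies the term $c\sigma\tau$.

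**Lower bound when $h<k$.** Now $\sigma/a\le\sigma\tau$ and $\mathbb E[T]\le C\tau$, so we need only $\mathbb E\int_0^TQ\ge c\sigma\tau^2$. For large $\tau$ this follows from Lemma 3.

For bounded $\tau$, use $Q(t)\ge(N(t)-N(0))^+-\Gamma(0,t]$ with $t\le1$. By (3.3), $\mathbb E\,\Gamma(0,t]\le C\sigma t^{3/2}$. With $p=1-e^{-t}$, the increment $N(t)-N(0)$ dominates the difference of independent Poisson$(Rp)$ and Binomial$(h,p)$ variables. Since $h\le R+2\sigma$, the positive part of this difference has mean at least $c\min(Rt,\sqrt{Rt})\ge c\sigma t$. Integrating over a short initial interval completes the proof. ∎

### 3.4. The case of many servers and long setups

**Theorem 3.** *Fix the law of $S/\beta$, subject to (1.1). Let $R\to\infty$ and $\beta\to\infty$ at any relative rate. Then (1.4) holds uniformly over $R<k\le\infty$. If $a$ stays bounded away from zero, then also, for every bounded continuous $g$,*
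$$\mathbb E\,g\Big(\frac{Q_\infty}{\tau\sqrt R}\Big)-\frac{\mathbb E\int_0^{T_\xi}g(q_\xi(t)/\tau)\,dt}{\mathbb E[T_\xi]}\longrightarrow0.$$

*Proof.* By (3.2), $\tau\to\infty$. It suffices to treat subsequences along which $a$, $\tau/n$, $a/n$ and $1/n$ converge in $[0,\infty]$, and $nF(\tau\,\cdot)$ converges at continuity points to a right-continuous function $G$ with values in $[0,\infty]$. Write
$$\kappa=\lim\tau/n,\qquad b=\lim(a+\xi)/n,\qquad u^*=\sup\{u:G(u)<\infty\}\ge1.$$
The rescaled limit of (1.3) is
$$\hat q(0)=0,\qquad\hat q'(t)=\xi-\int_0^bG(\hat\theta_{v/\kappa}(t))\,dv,\tag{3.8}$$
where $\hat\theta$ is defined from $\hat q$. If $\kappa=\infty$, then $b<\infty$ and the integral is $bG(t)$. If $\kappa<\infty$, the argument of Appendix A gives a unique solution before $u^*$. Let $\hat T$ be the smaller of $u^*$ and the return time of $\hat q$ to zero.

Call a round *long* if $T\ge\sqrt\tau$. By Lemma 3, $\mathbb P(\text{long})\ge c$. Put $\xi_R=(R-Y(1))/\sigma$.

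**Step 1: Rounds of intermediate length are rare.** We claim that
$$\lim_{t\to\infty,\ \eta\to0}\limsup\,\mathbb P(t<T\le\eta\tau)=0.\tag{3.9}$$
Given the history at time 1, Lemma 1 bounds $\mathbb P(T>t)$ by $4y(\xi_R^++(t-1)^{-1/2})$. So it is enough to consider $\xi_R\ge\delta$ and $y\le1/\delta$, for fixed $\delta>0$.

Until $\delta\sigma/2$ further setups complete, $N$ dominates the $(\delta\sigma/2)$-walk, and spends expected time at most $C_\delta(a+1)$ below $k$. Each of the at most $2y\sigma$ setups present at time 1 completes by time $\eta\tau$ with probability at most $4KF(\eta\tau)$. By (3.2) and (3.3), the expected number of completions in this period, up to time $T\wedge\eta\tau$, is at most $C_\delta\eta\sigma$.

The domination therefore lasts until $T\wedge\eta\tau$ with probability at least $1-C_\delta\eta$. The walk stays above $y\sigma$ after time $t$ with probability tending to one as $t\to\infty$, and then $W>0$. This proves (3.9). It also shows that on a long round, $Z(\eta\tau)-Z(1)$ is $O(\eta\sigma)$ in probability.

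**Step 2: On long rounds, $\xi_R$ converges in law to $\xi$.** A round ending at or below $R-\delta\sigma$ has $Z\le R-\delta\sigma$ throughout $[1,T]$. By (P1), the probability that a round does so and is long tends to zero. Thus long rounds end between $R-o(\sigma)$ and $h$, in probability.

Condition the stationary sequence of rounds on round 0 being long, and restart the clock at its end. The next long round has the same law as round 0. The expected number of rounds in between is at most $1/\mathbb P(\text{long})$. The expected number of these with $T>t$ is $\mathbb P(t<T<\sqrt\tau)/\mathbb P(\text{long})$. By (3.9), the starting time of the next long round is tight.

We always have
$$\min_{[0,t]}N\le Z(t)\le\min_{[0,t]}N+\Gamma(0,t].$$
On bounded time intervals, stopped when $|N-R|/\sigma$ is large, (3.3) gives $\Gamma(0,t]=o(\sigma)$. The martingale central limit theorem and Gronwall's inequality show that every limit point of $(N-R)/\sigma$ solves
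$$dX(t)=-\Big(\min_{[0,t]}X\Big)dt+\sqrt2\,d\mathcal B(t),\qquad X(0)\ge0,$$
where $\mathcal B$ is a Brownian motion. This process reaches 0 almost surely. From a new minimum $-u\le0$, it reaches $-u-\delta$ with probability between $e^{-(u+\delta)\delta}$ and $e^{-u\delta}$. Hence $\mathbb P(\inf X<-u)=e^{-u^2/2}$.

For large fixed $t$, the next long round has with high probability passed its time 1 by time $t$. Its value of $\xi_R$ is then $(R-\min_{[0,t]}N)/\sigma+o(1)$. Letting $t\to\infty$ proves the claim.

**Step 3: Long rounds follow (3.8).** Stop the round if $Z$ exceeds $R+m\sigma$, where $m$ is fixed. Until then $Z-R=O(\sigma)$, and the martingale part of $N$ is $o(\sigma\tau)$ over times of order $\tau$. So the paths $(N(\tau t)-h)/(\sigma\tau)$ are tight, with Lipschitz limits.

Let $p$ be such a limit, realized by Skorokhod representation jointly with $\xi$ and the rescaled stopping time. By Step 1, $p'(0+)=\xi$. Until $p$ returns to zero, $Z$ is nondecreasing. Thus $p$ is concave and $(R-Z(\tau t))/\sigma\to p'(t)$ for almost every $t$. We now count completions up to time $\tau t$ in this range.

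*Suppose $\kappa=\infty$.* Then $k-h=o(\sigma\tau)$, so $N>k$ on $[\eta\tau,\tau t]$, and no setup begins or is cancelled there. At time $\eta\tau$ there are $\sigma(a+\xi+O(\eta))$ setups. They complete by time $\tau t$ independently, with probabilities between $F(\tau t-\eta\tau)-F(\eta\tau)$ and $F(\tau t)/\bar F(\eta\tau)$. Apply Chebyshev's inequality and let $\eta\to0$. This gives $\Gamma(1,\tau t]/\sigma\to bG(t)$ at continuity points of $G$.

*Suppose $\kappa<\infty$.* By (P5), the number of setups in progress throughout $[\tau t_1,\tau t_2]$, divided by $\sigma\tau$, tends to $(b/\kappa)\wedge\min_{[t_1,t_2]}p$. These counts determine the empirical measure of the time intervals occupied by setups. Away from intervals of length zero, this measure therefore converges to the image of Lebesgue measure on $(0,b/\kappa)$ under $v\mapsto\{s\le t:p(s)>v\}$.

Let $e_j$ be the time for which setup $j$ has run. The compensator of $\Gamma$ is $\sum_j\Lambda(e_j)$, where $\Lambda\ge F$ is the cumulative hazard. The stopped count has mean $O(\sigma)$, so it differs from its compensator by $o(\sigma)$. By (3.3), the terms with $e_j<\eta\tau$ have total mean $O(\eta\sigma)$. If $t<u^*$, then $F(\tau t)\to0$, so $\Lambda\sim F$ uniformly on $[0,\tau t]$. Letting $\eta\to0$, we find that $\Gamma(1,\tau t]/\sigma$ tends to the integral in (3.8), computed from $p$. If $t>u^*$, the compensator divided by $\sigma$ diverges, which is impossible before the stop.

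In both cases $p=\hat q$ until the stop or the return to zero. At a stop before $\hat T$, the same computations bound the count above by the integral in (3.8). Hence any given $t<\hat T$ precedes the stop once $m$ is large.

It remains to see that the round ends on time when $\hat T<\infty$. In this case $\lim a>0$, so $d\ge c'\sigma$ for some $c'>0$. If $\hat q(\hat T-)=0$, the slope near $\hat T$ is bounded above by a negative number. Since $Y$ is nondecreasing, (P2) then gives $T/\tau\to\hat T$. Otherwise $\hat T=u^*$, and $Z$ exceeds $R+m\sigma$ by time $\tau(u^*+o(1))$. Then $N$ falls to $R+m\sigma$ in time $O(\tau/m)$, and to $h$ in a further time $O(m)$. As $m$ is arbitrary, again $T/\tau\to\hat T$.

The same argument without random errors applies to the concave functions $q_\xi(\tau t)/\tau$. By (3.2), their slope at time $\eta$ is at least $\xi-C(1+\xi)\eta$, and passing to the limit in (1.3) gives (3.8). So they converge to $\hat q$ on $[0,\hat T)$, and $T_\xi/\tau\to\hat T$.

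**Step 4: Averaging.** By (3.4) and Lemma 2, the rescaled integrals over $[0,T\wedge L\tau]$ are uniformly integrable for fixed $L$. Rounds that are not long contribute nothing to them in the limit.

Suppose first that $\lim a>0$. The drifts of $N$ and $((N-h)^+)^2$ give, for $t\ge1$,
$$d\,\mathbb E(T-t)^+\le\mathbb E[W(t);T>t]+B(t),$$
$$2d\,\mathbb E\int_{t\wedge T}^T(N-h)^+\le\mathbb E[W(t)^2;T>t]+2J(t)+2h\,\mathbb E(T-t)^+.$$
Take $t=L\tau$. For $j=1,2$, the upper limit of $\mathbb E[(W(t)/\sigma\tau)^j;T>t]$ is at most $\mathbb E[(\xi L)^j;\hat T\ge L]$. By Lemma 6 in Appendix A, this tends to zero as $L\to\infty$. With (3.5), the contributions after time $L\tau$ are negligible. By (3.7),
$$\frac{\mathbb E[Q_\infty]}{\sigma\tau}\longrightarrow\frac{\mathbb E\int_0^{\hat T}\hat q}{\mathbb E[\hat T]}>0.$$
By Lemma 6 and dominated convergence, $\mathbb E[V_\xi]/(\tau\,\mathbb E[T_\xi])$ has the same limit. The term $\sigma/a$ is negligible. The statement for $g$ follows in the same way.

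Now suppose that $a\to0$. Then $h=k$, $\tau=\beta$, and $\hat q$ increases from 0 to $\xi$. Theorem 1 gives $\mathbb P(N_\infty<k)\le C/\mathbb E[T]\to0$. By (3.1), (3.5) and (3.7),
$$\mathbb E[Q_\infty]=(1+o(1))\frac\sigma a+\frac{J(0)}{B(0)}+O(\sigma),\qquad\frac{J(0)}{\sigma\beta B(0)}\to\frac{\mathbb E\int\hat q'\hat q}{\mathbb E\int\hat q'}=\sqrt{\frac2\pi}.$$
Finally, $aT_\xi=\int_0^{T_\xi}(a+q_\xi')$ and $aV_\xi=\int_0^{T_\xi}(a+q_\xi')q_\xi$. Lemma 6 and dominated convergence give $\mathbb E[V_\xi]/\mathbb E[T_\xi]\sim\beta\sqrt{2/\pi}$, as required. ∎

## 4. Analysis of the recovery period

This section proves Theorem 1. It uses the preliminaries only as far as Lemma 2.

### 4.1. The case where $h=k$

Here $\tau\asymp\beta$ by (3.2). Given the history at time 1, the expected time in the round with $N<k$ is at most $Cy$. To see this, split $[1,T]$ at the first time that $Z>R-\sigma$. Before that time, (P1) gives the bound $y+1$. After it, $Z$ cannot return to $R-\sigma$ within the round. So by (P3), whenever $N<k$, the round ends within time $1/2$ with probability at least $c$.

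Consider a setup begun as $N$ jumps to $j\le k$, with $x=(R-Z)^+\le y\sigma$. It is in progress at age $u$ with probability at most $\bar F(u)p_x(u)$. Given that its length exceeds $u$, the process $N-j+1$, stopped at cancellation, is nonnegative and has drift at most $x$. Therefore
$$\mathbb E[(N-k)^+;\text{ in progress at age }u]\le\bar F(u)\Big(1+x\int_0^up_x\Big)\le\bar F(u)\big(3+4x^2u/R\big).$$
Now $k-Z$ is $(k-N)^+$ plus the number of setups. Summing over setups, with $x=(R-Z(s))^+$, gives
$$B(0)\le\mathbb E\int_0^T1\{N<k\}\big(y\sigma+4\sigma\sqrt\beta+2x\beta\big)\,ds,$$
$$J(0)\le\mathbb E\int_0^T1\{N<k\}\big(3R\beta+2x^2\,\mathbb E[S^2]\big)\,ds.$$
Lemma 2 yields the stated bounds.

For (3.5), the terms without $x$ are of lower order. A setup that contributes after time $L\tau$ either has age above $L\tau/2$ or began after time $L\tau/2$.

The first kind contributes at most $C\sigma\,\mathbb E[S;S>L\tau/2]$ to $B$ and $CR\,\mathbb E[S^2;S>L\tau/2]$ to $J$. After normalization, these vanish as $L\to\infty$.

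For the second kind, setups with $x\le\delta\sigma$ contribute $O(\delta)$ after normalization. If a setup begins at time $s$ with $x>\delta\sigma$, then $Z<R-\delta\sigma$ on $[1,s]$, and yet $N(s)<k$. So the $\delta\sigma$-walk started at time 1 is still below $y\sigma$. The conditional expected measure of such times $s>L\tau/2$ tends to zero for bounded $y$, and is always at most $Cy$. Lemma 2 completes the proof. ∎

### 4.2. The case where $h<k$

We first show, by a standard change of measure, that many long-running setups force many completions. Let $H=-\log\bar F$, and give a setup age 0 before it begins.

**Lemma 4.** *Fix $u_0,r>0$. With probability at least $1-e^{-r}$, for all $u\ge u_0$,*
$$\sum_{\text{setups in progress at }u}\big[H(\text{age at }u)-H(\text{age at }u_0)\big]\le2\Gamma(u_0,u]+2r.$$

*Proof.* From time $u_0$ on, replace the survival function of each remaining setup length by its square root. In the likelihood ratio, a setup in progress contributes $e^{\Delta H/2}$, where $\Delta H$ is its term in the sum. A cancelled setup contributes at least 1, and a completed one at least $1/2$. Apply the maximal inequality to this nonnegative supermartingale. ∎

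**Lemma 5.** *If $a_0$ is large enough, then for $L\ge1$ and $t=L\tau$,*
$$\mathbb P(U>t)\le CL^{-3/2},\qquad\mathbb P(U>t,\ N(t)-h>\tau)\le CL^{-10}.$$

*Proof.* We may take $L$ large. Put $\ell=\lceil L^{0.01}\rceil$, $s=t/(12\ell)$ and $z=\sigma\sqrt s$. Discard the event, of probability at most $Ce^{-c\ell}$, that $y>\ell$ or $\sup_{[0,t]}|M|>\ell\sigma\sqrt t$. On $\{U>t\}$, the function $\varphi(u)=\int_1^u(R-Z)$ is concave on $[1,t]$, and there
$$N=N(1)+\varphi+M-M(1),\qquad|N-h-\varphi|\le3\ell\sigma\sqrt t,\qquad N\ge h-\ell\sigma.\tag{4.1}$$

**Step 1: Many setups run together.** Divide $[t/2,3t/4]$ into $\ell$ windows of length $3s$. In each window, with conditional probability at least $c$, the increment of $M$ does all of the following:

- it reaches $12z$ during the first third;
- it stays within $5z$ of that value through the middle third;
- it falls to 0 during the last third;
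- it then stays below $5z$.

The second and fourth items follow from Doob's inequality, since the variance rate is at most $4R$. For the other two, chain successive exits from intervals of half-width $\delta z$, with $\delta=1/500$. Each exit has mean duration at most $4\delta^2s$, and has a given direction with probability at least $1/3$. So with probability at least $1/6$, it has that direction and takes time at most $24\delta^2s$.

Except with probability $e^{-c\ell}$, some window behaves in this way. On its middle third, $M$ lies at least $2z$ above its chord, and $\varphi$ lies above its own chord. By (4.1), $N\ge h+z$ there.

Among intervals of length $s$ in $[t/2,3t/4]$, choose $I$ to maximize $w=\min_I(N-h)$. Then $w\ge z$. By (P5), at least $w'=\min(w,k-h)$ setups run throughout $I$.

**Step 2: The range $t\ge\beta L^{0.03}$.** Apply Lemma 4 at the end of $I$, with $u_0=1$ and $r=a_0(\log L)/800$. Each of the $w'\ge\sigma a_0/2$ setups contributes at least
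$$H(s)-H(1)\ge\log\frac{s^2}{4K^2\beta^2}\ge0.01\log L.$$
Since $\Gamma(1,t]\le y\sigma$, we obtain $y\ge r$. When $h<k$, the constants in Lemma 2 do not depend on $a_0$. So $\mathbb P(U>t)\le CL^{-10}$ if $a_0$ is large enough.

**Step 3: In the range $t\le8\beta$, the queue must be small.** By (4.1), $\varphi\ge-C\ell^2w$ on $[1,t]$, and $\varphi\le C\ell^2w$ at some point of $I$. Concavity gives $|\varphi|\le C\ell^2w$ on $[1,t]$. Put $u_0=t/(8K)$. On $[u_0,3t/4]$, the slope $R-Z$ then has absolute value at most $C\ell^2w/t$. Hence
$$\Gamma(u_0,3t/4]\le\min(C\ell^2w/t,\ \ell\sigma).$$

Apply Lemma 4 with this $u_0$ and $r=\ell$. A setup that runs throughout $I$ and began after $u_0$ contributes at least $F(s)$. One that began earlier contributes at least $F(t/4)-F(u_0)\ge F(t/4)/2\ge F(s)/2$, by (1.1). Thus
$$w'F(s)/2\le2\min(C\ell^2w/t,\ \ell\sigma)+2\ell.$$
By (3.2), $F(s)\ge cL/(\ell n)$. As $k-h\ge\sigma n/2$, the alternative $w'=k-h$ is impossible. So $w'=w$. Since $C\ell^2/t\le F(s)/8$, we get $w\le8\ell/F(s)$.

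Therefore, outside an event of probability $Ce^{-c\ell}$, the event $U>t$ implies
$$\max\Big(\sup_{[1,t]}|\varphi|,\ \sup_{[1,t]}|N-h|,\ \sigma\sqrt t\Big)\le w_0\equiv\frac{C\ell^3}{F(s)}\le\frac{C\ell^4\tau}{L}.\tag{4.2}$$
This proves the second bound in this range.

**Step 4: A small queue rarely lasts.** We bound the probability that $U>t$ and (4.2) holds. We may assume $\sigma\sqrt t\le w_0$, so that $t^{-1/2}\le w_0/t$. Condition on the history at time 1, and put $x=(R-Z(1))^+$. Lemma 1 gives
$$\mathbb P(U>1+u)\le2\ell\sigma p_x(u).\tag{4.3}$$
If $x\le8\ell w_0/s$, this yields $\mathbb P(U>t)\le C\ell^2w_0/s$.

Otherwise let $t'=4\ell w_0/x\le s/2$, and count the completions in $(1,(1+t')\wedge U]$. In expectation, setups present at time 1 contribute at most $C\ell\sigma F(s)\le C\ell^4w_0/t$. By (3.3), (4.3) and (1.1), later setups contribute at most
$$C\ell\,\frac{F(t')}{t'}\big(xt'+\sigma\sqrt{t'}\big)^2\le C\ell^3w_0^2\,\frac{F(s)}s\le\frac{C\ell^6w_0}{s}.$$
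If there is no completion, $N$ follows the $x$-walk for time $t'$. The increment of this walk has mean $4\ell w_0$ and variance at most $2w_0^2$. So it is at most $2w_0$, as (4.2) requires, with probability at most $Ce^{-c\ell}$.

Since $w_0/s\le C\ell^5/L^2$, we conclude that $\mathbb P(U>t)\le CL^{-1.8}$ for $t\le8\beta$.

**Step 5: The range $8\beta<t<\beta L^{0.03}$.** Apply Steps 3 and 4 at $t_1=8\beta$, for which $L_1=t_1/\tau\ge L^{0.97}$. This gives $\mathbb P(U>t)\le CL^{-1.7}$. Moreover, (4.2) bounds $|\varphi(t_1)|$ and $\sigma\sqrt{t_1}$ by $\tau L_1^{-0.9}$. By concavity, $\varphi(t)\le2|\varphi(t_1)|\,t/t_1$. Then (4.1) gives $N(t)-h\le\tau$ outside the discarded events. ∎

*Completing the proof of Theorem 1.* The integrands of $B$ and $J$ vanish after $U$. For $t=L\tau\ge\tau$, Hölder's inequality, (3.4), and Lemmas 2 and 5 give
$$\mathbb E[y;U>t]\le CL^{-5/4},\qquad\mathbb E[y(N(t)-h)^+;U>t]\le C\tau L^{-5/4}+C\sigma tL^{-5}.$$
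For $t\le\tau$, these expectations are at most $C$ and $C\sigma\tau$. Integrating over $t$, we obtain
$$B(L\tau)\le C\sigma\tau(1+L)^{-1/4},\qquad J(L\tau)\le CR\tau^2(1+L)^{-1/4}\qquad(L\ge0).\qquad∎$$

## 5. Extending the scope of the method

We mention two directions that our results do not cover.

### 5.1. Very short setups

Lemma 2 uses nothing about $F$, but (3.3) uses the condition at the origin. If $F(t)$ is much larger than $\sqrt t$ near 0, most completions should come from brief fluctuations of the queue. We expect a different effective setup time in that case.

### 5.2. General service times

The phase still rises only while jobs wait, never falling until the queue empties. However, the departure rate now depends on the ages of the jobs in service, and (P1) fails. We expect the law of $\xi$ to depend on the service distribution. This case remains open.

## 6. Conclusion

We have determined the order of the mean delay in the M/M/k/setup queue for general setup distributions, and its exact asymptotics for large offered loads and long setups. The queue is driven by a Rayleigh-distributed shortage of servers and by the time needed to repair it. That time is governed by the mean setup time when spare servers are scarce, and by the fastest setups when they are plentiful.

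## Appendix A. The fluid equation

**Lemma 6.** *For $\xi>0$, equation (1.3) has a unique solution, and it is concave. If $\beta>16K$, then*
$$T_\xi\le C\tau(1+\xi)^2(1+1/a).$$
*If also $a<\infty$, then for $t\le T_\xi$,*
$$0\le a+q'(t)\le(a+\xi)\big(1\{t\le8\beta\}+\bar F(t/2)\big).$$

*Proof.* Every solution is concave, since $\theta_v$ is nondecreasing. Let $m_u(t)$ be the largest value of $\min_Iq^+$ over intervals $I\subset[0,t]$ of length $u$, and 0 if $u>t$. For concave $q$, the integral in (1.3) equals
$$\int\min(a+\xi,m_u(t))\,dF(u).$$
This expression is Lipschitz in $q$ for the supremum norm on $[0,t]$, and nondecreasing in $t$. Picard iteration therefore gives a unique solution, which is concave.

Let $t\le4\beta$ with $2t\le T_\xi$. Put $w=\max_{[0,t]}q\le\xi t$ and $s=t/(4K)$. Concavity gives $\theta_v(t)\ge t/2$ for $v<w/2$, and also $q'(s)-q'(t)\le2w/s$. Since $F(s)\le F(t/2)/2$,
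$$\min(a+\xi,w/2)\,F(t/2)\le16Kw/t.$$
Consequently,
$$tF(t/2)>32K\quad\Longrightarrow\quad w>2(a+\xi)\ \text{ and }\ (a+\xi)F(t/2)\le16K\xi.\tag{A.1}$$

If $T_\xi\ge8\beta$, apply (A.1) with $t=4\beta$. Then $a<\infty$, and $\theta_v(t)\ge t/2$ for all $v\le a+\xi$ and $4\beta\le t\le T_\xi$. Since $a+q'(t)=\int_0^{a+\xi}\bar F(\theta_v(t))\,dv$, the bound on $a+q'$ follows. It is trivial if $T_\xi<8\beta$. Integrating it gives $T_\xi\le10\beta(1+\xi/a)$. This suffices when $a<1$, because then $\tau=\beta$.

For $a\ge1$, take $t=300K^2(1+\xi)\tau$. If $t>4\beta$, the last bound again suffices. Otherwise, (3.2) and $a\ge n/2$ contradict (A.1), unless $T_\xi<2t$. ∎
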